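# Mori fibre spaces in positive characteristic: smooth counterexamples and the threefold case

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every characteristic $p>0$ we construct a smooth projective variety with a Mori fibre space structure whose base is not log canonical, and on which a relatively $p$-torsion line bundle does not descend. We realise every finite abelian $p$-group as the relative Picard torsion of a Mori fibre space between smooth varieties. For three-dimensional Mori fibre spaces, we show that the base can be non-log-canonical if $p\le 3$, and that it is always klt if $p\ge 7$.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic $p>0$. All varieties are quasi-projective. A *Mori fibre space* is a projective morphism $f\colon X\to W$ of normal varieties such that $X$ is $\mathbb Q$-factorial and klt, $f_*\mathcal O_X=\mathcal O_W$, $\dim W<\dim X$, $\rho(X/W)=1$, and $-K_X$ is $f$-ample.

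In characteristic zero, $W$ is klt and every $f$-numerically trivial line bundle comes from $W$.

### Previous results

Tanaka [Ta1, Theorems 1.1 and 1.2] showed that both statements fail for $p=2,3$. He constructed a klt fourfold with general fibre $\mathbb P^1$ over a base that is log canonical (lc) but not klt. He also constructed a klt threefold over a curve carrying a relatively non-trivial $p$-torsion line bundle.

To my knowledge, the best later results are the following.

* For $p\ge5$, Bernasconi and Kollár [BK] (see also [Be2]) constructed Mori fibre spaces with terminal total space and non-lc three-dimensional base. The total spaces are singular $\mathbb Z/p$-quotients.
* For $p\ge7$, they proved that the base of a three-dimensional klt conic bundle has rational singularities. They stated the expectation that it is klt, at least for large $p$; see also [Be2, Remark 5.2].
* Bernasconi and Tanaka [BT] bounded the torsion in relative dimension two. There is none on the generic fibre if $p\ge7$, or if $p\ge5$ and that fibre is regular.

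Related examples of regular Fano varieties with $H^1(\mathcal O)\neq0$ are due to Maddock [Ma] and Waldron–Witaszek [WW] for $p=2$, and to Tanaka [Ta2] for $p=2,3$.

### New results

Both of Tanaka's pathologies occur on one smooth projective variety, in every characteristic.

**Theorem A.** *For every $p$ there is a Mori fibre space $f\colon X\to W$ with $X$ smooth and projective such that:*

1. *$W$ is $\mathbb Q$-factorial, but neither lc nor Cohen–Macaulay;*
2. *there is a line bundle $L$ with $L^{p}\in f^*\operatorname{Pic}W$ and $L\notin f^*\operatorname{Pic}W$;*
3. *one can choose $L$ nef with $L\otimes\omega_X^{-1}$ ample, and $L^a$ is not globally generated for any $a>0$ prime to $p$.*

*All fibres are irreducible of dimension $\max(2,p-1)$. One can take $\dim X=3p+1$ for $p\geq3$, and $\dim X=16$ for $p=2$.*

Without projectivity, one can prescribe the singularities of the base or the torsion group.

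**Theorem B.** *Let $p$ be any prime.*

1. *Let an infinitesimal group scheme $G$ act on a smooth variety $B_0$. There is a Mori fibre space $X\to (B_0/G)\times T^\circ$ with $X$ smooth, where $T^\circ$ is a non-empty open subset of a Grassmannian.*
2. *For every finite abelian $p$-group $\Gamma$ there is a flat Mori fibre space $f\colon X\to W$ between smooth varieties whose generic fibre $X_\eta$ satisfies*
$$\operatorname{Pic}X/f^*\operatorname{Pic}W\cong\operatorname{Pic}X_\eta\cong\mathbb Z\oplus\Gamma .$$
*For $\Gamma=\mathbb Z/p$ the relative dimension can be taken to be $\max(2,p-1)$.*

The general fibres in Theorem A are non-reduced. The next theorem keeps Tanaka's condition that the general fibre is $\mathbb P^1$.

**Theorem C.** *For every $p$ there is a Mori fibre space $f\colon X\to W$ with $\dim X=\max(3,p)$ such that:*

1. *$X$ is canonical, and terminal if $p=2$;*
2. *$W$ is $\mathbb Q$-factorial and not lc;*
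3. *all fibres are irreducible of dimension one, and $f$ is a $\mathbb P^1$-bundle outside one point of $W$.*

For $p=2,3$ this improves [Ta1, Theorem 1.1] in three ways: the dimension drops from four to three, the total space is canonical, and the base is not lc. Dimension three is minimal, since normal curves are smooth.

Finally, we confirm the expectation of Bernasconi and Kollár.

**Theorem D.** *Let $p\ge7$. Let $(X,\Delta)$ be a three-dimensional klt pair, and let $f\colon X\to S$ be a projective morphism to a normal surface with $f_*\mathcal O_X=\mathcal O_S$. If $-(K_X+\Delta)$ is $f$-nef and $f$-big, then $S$ is klt.*

Theorems C and D decide whether three-dimensional Mori fibre spaces have klt bases in every characteristic except $p=5$. That case is not settled here.

### Sources of the ideas

Diagonal quotients are used in [BK], with the group $\mathbb Z/p$. Our main new point is that every infinitesimal group scheme acts *freely* on a family of Fano schemes with smooth total space. The family comes from a Frobenius-twisted flag variety, of the kind used by Lauritzen–Rao [LR] and Totaro [To] to violate Kodaira vanishing. To make the example projective we move $\alpha_p$ inside a product of supersingular elliptic curves, following Moret-Bailly [MB].

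The singularities in Theorem C are close to Posva's $\alpha_p$-quotients [Po2]. Theorem D applies the vanishing methods of [HW, BK] and Kovács's splitting argument [Ko] to $\omega_S$ in place of $\mathcal O_S$.

## 2. Infinitesimal quotients

Let $\mathcal G$ be a finite flat group scheme with infinitesimal fibres over a variety $T$. Let it act over $T$ on a variety $Y$ that is smooth over $k$. We use the following standard facts; see [SGA3, Exposé V] for the existence of quotients and the torsor property.

**(Q1)** The quotient $Y/\mathcal G=(|Y|,\mathcal O_Y^{\mathcal G})$ is a normal variety. The map $\pi\colon Y\to Y/\mathcal G$ is a finite universal homeomorphism through which a power of Frobenius factors. Hence $Y/\mathcal G$ is $\mathbb Q$-factorial, and it is projective if $Y$ is.

**(Q2)** The action is free near a closed point $y$ over $t\in T$ if and only if $\operatorname{Lie}\mathcal G_t\to T_yY$ is injective. If the action is free, $\pi$ is a $\mathcal G$-torsor. It is then faithfully flat, so $Y/\mathcal G$ is smooth.

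**(Q3)** If the action is free, $\omega_\pi=\omega_Y\otimes\pi^*\omega_{Y/\mathcal G}^{-1}$ is pulled back from $T$. Indeed, $\omega_\pi$ commutes with base change and $Y\times_{Y/\mathcal G}Y\cong\mathcal G\times_TY$. Restricting to the diagonal identifies $\omega_\pi$ with the pullback of the restriction of $\omega_{\mathcal G/T}$ to the identity section.

An $\alpha_p$-action is the same as a vector field $\partial$ with $\partial^p=0$. For example,
$$(x^{a+1}\partial_x)^p=0\qquad\text{if }a\ge 1,\ p\nmid a, \tag{2.1}$$
because this derivation sends $x$ to $\prod_{i=0}^{p-1}(1+ia)\,x^{1+pa}=0$. The field $x^2\partial_x$ extends to $\mathbb P^1$ and vanishes only at $x=0$.

We write $A_Y(E)$ for the log discrepancy of a divisor $E$ over $Y$. If $Y$ is smooth and $E$ is centred at a closed point with local coordinates $x_i$, then
$$A_Y(E)\ge\sum_i \operatorname{ord}_E(x_i). \tag{2.2}$$

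The following is a convenient form of the known discrepancy formula for such quotients (compare [Po1]).

**Lemma 2.1.** *Let $\partial$ be a vector field on a smooth variety $Y$, with $\partial^p=0$ and zero locus of codimension at least two. Put $Z=Y/\alpha_p$. Let $E$ be a divisor over $Y$ with valuation $v$. Let $E'$ be the corresponding divisor over $Z$, and let $e\in\{1,p\}$ be the ramification index. Set*
$$\delta=\min_{g\in k(Y)^\times}v(\partial g/g).$$
*Then*
$$e\,A_Z(E')=A_Y(E)-(p-1)\delta. \tag{2.3}$$
*If $e=p$, there is $\theta\in k(Y)$ with $v(\theta)=\delta$ such that*
$$v\bigl(\partial g/g-v(g)\theta\bigr)>\delta\quad\text{for all }g\in k(Y)^\times. \tag{2.4}$$

*Proof.* Let $R'\subset R$ be the valuation rings of $E'$ and $E$. Then $R$ is free over $R'$ with basis $1,u,\dots,u^{p-1}$, where $u^p\in R'$. If $e=p$, take $u$ to be a uniformiser. If $e=1$, take $u$ to be a unit generating the residue field extension. We have $\partial=(\partial u)\,d/du$, so $\partial$ has order $m=v(\partial u)$ along $E$.

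Let $\tilde\pi\colon\tilde Y\to\tilde Z$ be corresponding normal proper birational models on which $E$ and $E'$ appear. The Rudakov–Shafarevich formula [RS] says that
$$K_{\tilde Y}\sim\tilde\pi^*K_{\tilde Z}+(p-1)\operatorname{div}(\partial).$$
On $Y$ itself it gives $K_Y\sim\pi^*K_Z$. Therefore
$$K_{\tilde Y/Y}-\tilde\pi^*K_{\tilde Z/Z}-(p-1)\operatorname{div}(\partial)$$
is exceptional over $Y$ and $\mathbb Q$-linearly trivial, hence zero. Taking the coefficient of $E$ gives
$$A_Y(E)-1=e\bigl(A_Z(E')-1\bigr)+(p-1)m. \tag{2.5}$$

Put $\theta=\partial u/u$. For $g=\sum_{i<p}g_iu^i$ with $g_i\in k(Z)$, we have
$$v(g)=\min_i v(g_iu^i),\qquad \partial g=\theta\sum_i i\,g_iu^i.$$
Thus $\delta=v(\theta)$. This is $m$ if $e=1$ and $m-1$ if $e=p$, so (2.5) gives (2.3).

If $e=p$, then $v(g_iu^i)\equiv i \pmod p$. There is then a unique term of least value, and its index is congruent to $v(g)$. This gives (2.4). ∎

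Every divisor over $Z$ arises as some $E'$, by normalising a model of $Z$ in $k(Y)$.

## 3. Free actions on a family of Fano schemes

Fix a power $q>1$ of $p$, an integer $r\ge1$, and a vector space $V$ of dimension
$$n>rq.$$
Let $V^{(q)}$ be its Frobenius twist. Grassmannians parametrise subspaces. Put
$$M=\operatorname{Gr}(r+1,V),\qquad M'=\operatorname{Gr}(r+1,V^{(q)}),\qquad T=\operatorname{Gr}(r,V^{(q)}).$$
Let $F\colon M\to M'$ be the relative $q$-Frobenius and let $I\subset T\times M'$ be the incidence variety. Define
$$P=I\times_{M'}M,\qquad h\colon P\to T .$$
The closed points of $P$ are the pairs $(\Lambda^{(q)},\Sigma)$, where $\Lambda\subset\Sigma\subset V$ have dimensions $r$ and $r+1$.

The map $P\to I$ is a finite flat universal homeomorphism, and $I\to T$ is a $\mathbb P^{n-r-1}$-bundle. In particular $h$ is flat. Let $H$ and $H_T$ be the pullbacks to $P$ of the Plücker classes of $M$ and $T$.

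**Lemma 3.1.**

1. *$P$ is a smooth projective variety with $\operatorname{Pic}P=\mathbb ZH\oplus\mathbb ZH_T$.*
2. *$-K_P=(n-rq)H+(r+1)H_T$.*
3. *$h_*\mathcal O_P=\mathcal O_T$.*

*Proof.* (1) Let $\mathcal S$ and $\mathcal Q$ be the tautological subbundle and quotient bundle on $M$. Then $P\to M$ is the $\mathbb P^r$-bundle of hyperplanes in $\mathcal S^{(q)}$, and $H_T$ restricts to the hyperplane class on its fibres.

(2) Let $\mathcal S_T$ be the tautological subbundle on $T$. Then $P\subset T\times M$ is the zero scheme, of the expected codimension, of a section of $\mathcal S_T^\vee\boxtimes\mathcal Q^{(q)}$. The determinant of this bundle is $(n-r-1)H_T+rqH$. Since $-K_{T\times M}$ restricts to $nH_T+nH$, adjunction gives the formula.

(3) By cohomology and base change, it suffices to prove $H^0(\Phi,\mathcal O_\Phi)=k$ for the fibre $\Phi\subset M$ over each closed point $\Lambda^{(q)}$.

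Choose a splitting $V=\Lambda\oplus U$. The open set $\{\Sigma:\Sigma+U=V\}\subset M$ maps to the space $\mathbb P(U)$ of lines in $U$ by $\Sigma\mapsto\ell=\Sigma\cap U$. It is the vector bundle $\mathcal N$ with fibres $\operatorname{Hom}(\Lambda,U/\ell)$, and its zero section is $\{\Sigma\supset\Lambda\}$. Thus $\Phi\subset\mathcal N$ is defined by the $q$-th powers of the linear forms on the fibres of $\mathcal N$.

Choose bases of $\Lambda$ and $U$. Let $x_{ij}$ be the resulting coordinates on $\operatorname{Hom}(\Lambda,U)$, with $j$ indexing the basis of $U$. The surjection of vector bundles $\operatorname{Hom}(\Lambda,U)\times\mathbb P(U)\to\mathcal N$ splits locally. It therefore induces a locally split inclusion of sheaves on $\mathbb P(U)$,
$$\mathcal O_\Phi\hookrightarrow k[x_{ij}]/(x_{ij}^q)\otimes_k\mathcal O_{\mathbb P(U)} .$$
So a global function on $\Phi$ is an element $c\in k[x_{ij}]/(x_{ij}^q)$.

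At the $j$-th coordinate point of $\mathbb P(U)$, the fibre of $\mathcal O_\Phi$ is the subalgebra generated by the $x_{ij'}$ with $j'\ne j$. Hence $c$ involves none of $x_{1j},\dots,x_{rj}$. This holds for every $j$, so $c\in k$. ∎

Suppose now that $V$ is a representation of an infinitesimal group scheme $G$ killed by the $q$-Frobenius. Then $G$ acts on $M$ and $F$ is $G$-invariant. Hence $G$ acts on $P$, and $P\to I$ is invariant.

**Lemma 3.2.** *For every infinitesimal $G$, one can choose $q,r,V$ so that $G$ acts freely on $h^{-1}(T^\circ)$ for some non-empty open subset $T^\circ\subset T$. For $G=\alpha_p$ or $\mu_p$ one can take*
$$(q,r,n)=(p,1,p+1)\ \text{ if }p\ge3,\qquad (q,r,n)=(2,2,5)\ \text{ if }p=2 .$$

*Proof.* The non-free locus is closed and $h$ is proper, so it suffices to find one fibre on which the action is free. The vector field of $\xi\in\operatorname{Lie}G$ vanishes at $\Sigma\in M$ exactly when $\xi\Sigma\subset\Sigma$. By (Q2), we need an $r$-dimensional subspace $\Lambda$ with this property: no $(r+1)$-dimensional $\Sigma\supset\Lambda$ is stable under a non-zero $\xi\in\operatorname{Lie}G$.

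Choose $q$ such that the $q$-Frobenius kills $G$. Let $kG=k[G]^\vee$ be the group algebra. Its augmentation ideal contains $\operatorname{Lie}G$. Take $r=2$ and
$$V=kG\oplus kG\oplus k^b,$$
where the trivial summand is large enough that $n>2q$. Let $\Lambda$ be spanned by $(1,0,0)$ and $(0,1,0)$. For $\xi\ne0$, the elements $1$ and $\xi$ of $kG$ are independent. So $\Lambda+\xi\Lambda$ has dimension four and lies in no $\Sigma$. This proves the general statement. For $G=\alpha_2$ or $\mu_2$, take $q=2$ and $b=1$.

Let $p\ge3$ and $G=\alpha_p$ or $\mu_p$. Let the standard generator $\xi$ of $\operatorname{Lie}G$ act on $k^3$ by a nilpotent Jordan block, or by $\operatorname{diag}(0,1,2)$, respectively. Add a trivial summand to reach dimension $p+1$. There is a vector $w$ with $w,\xi w,\xi^2w$ independent, and $\Lambda=kw$ has the required property. ∎

For the stated values of $(q,r,n)$, the fibres of $h$ have dimension $\max(2,p-1)$.

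**Proposition 3.3.** *Let $B\to T$ be a smooth morphism of varieties. Let $\mathcal G$ be a finite flat $T$-group scheme with infinitesimal fibres, acting over $T$ on $B$ and on $P$. Assume that $P\to I$ is invariant and that the diagonal action on $Y=B\times_TP$ is free. Then*
$$f\colon X=Y/\mathcal G\longrightarrow W=B/\mathcal G$$
*is a Mori fibre space with $X$ smooth. All its fibres are irreducible of dimension $n-r-1$.*

*Proof.* The scheme $Y$ is smooth over $P$, hence over $k$. It is homeomorphic to the projective bundle $B\times_TI$, hence irreducible. By (Q2), $X$ is smooth.

The finite universal homeomorphism $Y\to W\times_TI$ is invariant. It induces a finite universal homeomorphism $X\to W\times_TI$ onto a $\mathbb P^{n-r-1}$-bundle over $W$. A power of Frobenius factors through this map, so it induces an isomorphism on $\operatorname{Pic}\otimes\mathbb Q$. Thus $f$ is projective, $\rho(X/W)=1$, and the fibres are as claimed.

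By Lemma 3.1(3) and flat base change, $\mathcal O_Y$ pushes forward to $\mathcal O_B$. Taking invariants gives $f_*\mathcal O_X=\mathcal O_W$.

By (Q3) and Lemma 3.1(2), the pullback of $-K_X$ to $Y$ equals $(n-rq)H$ modulo $\operatorname{Pic}B$. This is ample over $B$. Since $Y\to X$ and $B\to W$ are finite and surjective, $-K_X$ is $f$-ample. ∎

## 4. Proof of Theorem B

(1) Choose $P$ and $T^\circ$ by Lemma 3.2. Apply Proposition 3.3 to $\mathcal G=G\times T$ and $B=B_0\times T^\circ$.

(2) Apply (1) to the infinitesimal diagonalisable group $G=\operatorname{Spec}k[\Gamma]$, with $B_0$ a point. Write $W=T^\circ$ and $P^\circ=h^{-1}(W)$, and let $\pi\colon P^\circ\to X$ be the quotient map. The morphism $f$ is flat, because $h$ is flat and $\pi$ is faithfully flat.

By Lemma 3.1(1), pullback gives a homomorphism
$$\pi^*\colon\operatorname{Pic}X/f^*\operatorname{Pic}W\longrightarrow\operatorname{Pic}P^\circ/h^*\operatorname{Pic}W=\mathbb ZH .$$
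It is non-zero on $K_X$. We show that its kernel is $\Gamma$.

Since $\pi$ is a $G$-torsor, the weight decomposition
$$\pi_*\mathcal O_{P^\circ}=\bigoplus_{\gamma\in\Gamma}L_\gamma$$
consists of line bundles with $L_\gamma\otimes L_{\gamma'}\cong L_{\gamma+\gamma'}$ and $\pi^*L_\gamma\cong\mathcal O$. Lemma 3.1(3) gives $f_*L_\gamma=0$ for $\gamma\ne0$. So $\Gamma$ injects into the kernel.

Conversely, a class in the kernel has a representative $L$ with $\pi^*L\cong\mathcal O$. By descent, $L$ is given by a $G$-linearisation of $\mathcal O_{P^\circ}$, that is, by a unit on $G\times P^\circ$ satisfying the cocycle condition. By Lemma 3.1(3), this unit comes from $G\times W$. The cocycle condition then says that it is a character of $G$ over the connected scheme $W$, hence an element of $\Gamma$. So $L$ is one of the $L_\gamma$.

Therefore $\operatorname{Pic}X/f^*\operatorname{Pic}W\cong\mathbb Z\oplus\Gamma$. This group surjects onto $\operatorname{Pic}X_\eta$ because $X$ is smooth. A class that is trivial on $X_\eta$ has degree zero on the fibres, so it is some $L_\gamma$. It also has $f_*L_\gamma\neq0$, so $\gamma=0$. ∎

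## 5. Proof of Theorem A

### The construction

Take $P\to T$ from Lemma 3.2 for $G=\alpha_p$, with the stated values of $(q,r,n)$. The action is given by a vector field $\xi$ on $P$ with no zeros over $T^\circ$. Put $d=\dim T$. Then $d=p$ if $p\ge3$ and $d=6$ if $p=2$. In particular $d\ge3$.

Fix distinct closed points $t_0,t_1\in T^\circ$ and put $N=d+1$. For a sufficiently ample line bundle $\mathcal L$ on $T$, choose:

* sections $s_1,\dots,s_N$ of $\mathfrak m_{t_0}^N\mathfrak m_{t_1}\mathcal L$ whose only common zeros on $T$ are $t_0$ and $t_1$;
* a section $s$ of $\mathcal L$ vanishing at neither point;
* a section $s'$ of $\mathfrak m_{t_0}^N\mathcal L$ not vanishing at $t_1$.

The first choice is possible because $d+1$ general members of a base point free system on $T\setminus\{t_0,t_1\}$ have empty intersection.

Let $C$ be a supersingular elliptic curve. The subgroup $\alpha_p\subset C$ acts by translation. Let $\eta_1,\dots,\eta_N$ be the corresponding vector fields on the factors of $C^N$. They are linearly independent at every point. Let $\alpha_p$ act on $\mathbb P^1$ by $x^2\partial_x$. Put
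$$B=T\times C^N\times\mathbb P^1,\qquad Y=B\times_TP=P\times C^N\times\mathbb P^1 .$$

Let $\mathcal G$ be the Frobenius kernel of the additive $T$-group whose sheaf of sections is $\mathcal L^{-1}$. Each section of $\mathcal L$ gives a homomorphism $\mathcal G\to\alpha_p\times T$. Using $s$, the $s_i$, and $s'$, we let $\mathcal G$ act on $P$, on the factors $C$, and on $\mathbb P^1$, respectively.

Over an open subset of $T$ where $\mathcal L$ is trivialised, $\mathcal G=\alpha_p$. There the actions on $B$ and $Y$ are given by
$$\partial_B=\sum_i s_i\eta_i+s'x^2\partial_x,\qquad \partial_Y=s\xi+\sum_i s_i\eta_i+s'x^2\partial_x .$$

The field $\partial_Y$ has no zeros. Over $t_0$ and $t_1$, its component $s\xi$ is non-zero. Over any other point, some $s_i$ is non-zero. Proposition 3.3 gives a Mori fibre space
$$f\colon X=Y/\mathcal G\to W=B/\mathcal G .$$
Here $X$ is smooth and projective, and $W$ is $\mathbb Q$-factorial by (Q1). The dimension of $X$ is $\dim P+d+2$, which is $3p+1$ for $p\ge3$ and $16$ for $p=2$.

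The zero locus of $\partial_B$ is the union of
$$Z_0=\{t_0\}\times C^N\times\mathbb P^1\quad\text{and}\quad Z_1=\{t_1\}\times C^N\times\{0\}.$$
Both have codimension at least three.

### The base is not lc

Let $E$ be the exceptional divisor of the blow-up of $Z_0$. Then $A_B(E)=d$. Let $J=\mathfrak m_{t_0}\mathcal O_B$ be the ideal of $Z_0$.

The derivation $\partial_B$ is $\mathcal O_T$-linear and has image in $J^N$. So $\partial_B(J^a)\subset J^{a+N}$ for all $a\ge0$, and $\delta\ge N$ in Lemma 2.1. Hence
$$e\,A_W(E')\le d-(p-1)N<0 .$$

### The base is not Cohen–Macaulay

Let $R$ be the local ring of $B$ at the generic point of $Z_0$, and let $R'$ be its ring of invariants. Both have dimension $d\ge3$. The map $U\to U'$ of their punctured spectra is an $\alpha_p$-torsor.

If $R'$ were Cohen–Macaulay, then $H^1(U',\mathcal O)=H^2_{\mathfrak m}(R')=0$. The induced $\mathbb G_a$-torsor would be trivial, so there would be an $\alpha_p$-equivariant map $U\to\mathbb G_a$. This is a function $u\in H^0(U,\mathcal O)=R$ with $\partial_Bu=1$, which contradicts $\partial_BR\subset JR$. This proves (1).

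### The line bundle

Let $D_B=\{x=0\}\subset B$, and let $D\subset W$ be its image.

The field $\partial_B$ preserves the ideal of $D_B$ and does not vanish along $D_B$. The ramification index along $D_B$ is therefore $1$. Indeed, if it were $p$, the proof of Lemma 2.1 would show that $\partial_B$ sends a uniformiser to a unit. So $D$ pulls back to $D_B$, and $pD$ is Cartier with local equation $x^p$.

Suppose that $D$ were Cartier at the image of a point of $Z_1$. A local equation would be an invariant function $xw$, with $w$ a unit on $B$. From $\partial_B(xw)=0$ we get
$$s'x=-\partial_Bw/w\in(s_1,\dots,s_N,x^2)\subset\mathfrak m_{t_1}\mathcal O_B+(x^2).$$
This is impossible, since $s'(t_1)\ne0$. So $D$ is not Cartier.

Since $f$ is equidimensional, $f^{-1}(\operatorname{Sing}W)$ has codimension at least two. Since $X$ is smooth, the pullback of $\mathcal O_W(D)|_{W_{\rm reg}}$ extends to a line bundle $L$ on $X$. Extension across codimension two gives
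$$L^p\cong f^*\mathcal O_W(pD),\qquad f_*L\cong\mathcal O_W(D).$$
The last sheaf is not invertible, so $L\notin f^*\operatorname{Pic}W$. This proves (2).

Twist $L$ by the pullback of a sufficiently ample line bundle on $W$. Then $L$ is nef, $L\otimes\omega_X^{-1}$ is ample, and (2) still holds.

Suppose $L^a$ is globally generated. It is numerically trivial on the fibres of $f$, which are irreducible. So a section that is non-zero at one point of a fibre has no zeros on that fibre. Thus $L^a$ is trivial locally over $W$, and $L^a\in f^*\operatorname{Pic}W$. By (2), this forces $p\mid a$. This proves (3). ∎

## 6. Proof of Theorem C

We define an affine space $B$ with a vector field $\partial_B$, and a vector field $\partial$ on $Y=B\times\mathbb P^1$.

If $p\ge3$, let $B=\mathbb A^{p-1}$ have coordinates $y,x_2,\dots,x_{p-1}$, and let $x_1$ be the coordinate on $\mathbb P^1$. Put
$$\partial_B=y^3\partial_y+\sum_{i=2}^{p-1}x_i^2\partial_{x_i},\qquad\partial=\partial_B+x_1^2\partial_{x_1}.$$

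If $p=2$, let $B=\mathbb A^2$ have coordinates $y,z$, and again let $x_1$ be the coordinate on $\mathbb P^1$. Put
$$\partial_B=y^4\partial_y+z^4\partial_z,\qquad\partial=\partial_B+x_1^2\partial_{x_1}.$$

The summands commute, so by (2.1) these fields define $\alpha_p$-actions. Each field vanishes only at the origin. Let
$$f\colon X=Y/\alpha_p\to W=B/\alpha_p.$$
Both varieties are $\mathbb Q$-factorial, and smooth outside the image of the origin.

### The fibration

The function $x_1^p$ defines a finite universal homeomorphism $X\to W\times\mathbb P^1$. Hence $f$ is projective, its fibres are irreducible of dimension one, and $\rho(X/W)=1$. Taking invariants gives $f_*\mathcal O_X=\mathcal O_W$. The divisor $K_X$ pulls back to $K_Y$, so $-K_X$ is $f$-ample.

Away from the origin, $B\to W$ is a torsor, and the base change of $f$ along it is $B\times\mathbb P^1\to B$. The invariant section $x_1=0$ descends. So $f$ is a $\mathbb P^1$-bundle there.

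### The base is not lc

For $p\ge3$, let $E$ be the divisor of the monomial valuation on $B$ with $v(y)=1$ and $v(x_i)=2$. Then $A_B(E)=2p-3$. The field $\partial_B$ is homogeneous of degree $2$, so $\delta=2$.

For $p=2$, let $E$ be the exceptional divisor of the blow-up of the origin. Then $A_B(E)=2$ and $\delta=3$.

In both cases (2.3) gives $e\,A_W(E')=-1$.

### The total space

Let $E$ be any divisor over $Y$ centred at the origin, and use the notation of Lemma 2.1. Since $\partial x_i/x_i=x_i$, we have $v(x_i)\ge\delta$ for every $i$.

*Case $p\ge3$.* By (2.2) and (2.3),
$$e\,A_X(E')\ge v(y)+\sum_{i=1}^{p-1}v(x_i)-(p-1)\delta\ge v(y)\geq 1.$$
This gives $A_X(E')\ge1$ if $e=1$ or if $p\mid v(y)$.

Suppose that $e=p$ and $p\nmid v(y)$. By (2.4), modulo elements of value greater than $\delta$,
$$x_i\equiv v(x_i)\theta,\qquad y^2\equiv v(y)\theta .$$
Put $c_i=v(x_i)/v(y)\in\mathbb F_p$. Then $v(x_i-c_iy^2)\ge\delta+1$. The functions $y$ and $x_i-c_iy^2$ are again local coordinates at the origin. So (2.2) and (2.3) give
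$$p\,A_X(E')\ge1+(p-1)(\delta+1)-(p-1)\delta=p .$$
Thus $X$ is canonical.

*Case $p=2$.* For any linear coordinates $y',z'$ on $B$, (2.2) and (2.3) give
$$e\,A_X(E')\ge v(y')+v(z')+v(x_1)-\delta\ge v(y')+v(z'). \tag{6.1}$$
So $A_X(E')>1$, except possibly when $e=2$ and $v(y)=v(z)=1$.

In that case (2.4) gives $y^3\equiv\theta\equiv z^3$ modulo elements of value greater than $\delta$. Hence $\delta=3$ and $v(y^3-z^3)>3$. So $v(y-\zeta z)\ge2$ for some cube root of unity $\zeta$. Applying (6.1) to $y-\zeta z$ and $z$ gives $2A_X(E')\ge3$. Thus $X$ is terminal. ∎

## 7. Proof of Theorem D

In this section $p\ge7$. Log resolutions of threefolds exist by [CP]. We use the following results.

**(R1)** ([GNT, Proposition 2.15], in the form stated in [Be1, §2].) In the setting of Theorem D, fix a closed point $s\in S$. There are a projective morphism $g\colon Y\to S$, with $Y$ birational to $X$ over $S$, and a $\mathbb Q$-factorial plt pair $(Y,E+\Theta)$ such that:

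* $E=g^{-1}(s)_{\rm red}$ is a prime divisor;
* $-E$ is $g$-nef;
* $-(K_Y+E+\Theta)$ is $g$-ample.

**(R2)** ([HW, §3]; see also [Be1, §3] and [BK, §§2–3].) Let $(Y,E+\Theta)$ be a $\mathbb Q$-factorial plt threefold pair with $E$ prime. Then $E$ is normal. For every Weil divisor $D$ there is an exact sequence
$$0\to\mathcal O_Y(D-E)\to\mathcal O_Y(D)\to\mathcal O_E(G)\to0,$$
where $G$ is a Weil divisor on $E$ with $G\sim_{\mathbb Q}D|_E-\Xi$ and $0\le\Xi\le\operatorname{Diff}_E(\Theta)$.

**(R3)** ([ABL, Theorem 1.1].) Let $E$ be a surface of del Pezzo type and $G$ a Weil divisor on it. If $(E,\Psi)$ is klt and $G-(K_E+\Psi)$ is nef and big, then $H^i(E,\mathcal O_E(G))=0$ for $i>0$.

**(R4)** (A special case of the main theorem of [BK].) Let $\tau\colon Y'\to Y$ be a log resolution of a klt threefold. Let $D'$ be an integral divisor with $D'\sim_{\tau,\mathbb Q}K_{Y'}+\Delta'$, where $\Delta'$ is $\tau$-exceptional with coefficients in $[0,1)$. Then $R^i\tau_*\mathcal O_{Y'}(D')=0$ for $i>0$.

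**(R5)** ([BK].) In the setting of Theorem D, the surface $S$ has rational singularities. It is therefore $\mathbb Q$-factorial [Li, Proposition 17.1].

Fix a closed point $s\in S$. Shrink $S$ so that it is affine and smooth away from $s$, and take $g\colon Y\to S$ from (R1). Since $Y$ is birational to $X$ over $S$, we have $g_*\mathcal O_Y=\mathcal O_S$.

By (R5), the pullback $g^*K_S$ is defined. It is integral away from $E$, so
$$g^*K_S=D+cE,\qquad D=\lfloor g^*K_S\rfloor,\quad 0\le c<1 .$$

**Step 1. Near $s$ we have $Rg_*\mathcal O_Y(D)\cong\omega_S$.**

The equality $g_*\mathcal O_Y(D)=\mathcal O_S(K_S)$ holds away from $s$ by the projection formula. It extends over $s$, because $\mathcal O_S(K_S)$ is reflexive and its sections pull back to sections of $\mathcal O_Y(\lfloor g^*K_S\rfloor)$.

Put $\Theta_E=\operatorname{Diff}_E(\Theta)$. By adjunction, $(E,\Theta_E)$ is klt and $-(K_E+\Theta_E)$ is ample. In particular $E$ is a $\mathbb Q$-factorial surface of del Pezzo type. For $j\ge0$, (R2) gives
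$$\mathcal O_Y(D-jE)/\mathcal O_Y(D-(j+1)E)\cong\mathcal O_E(G_j),$$
where
$$G_j\sim_{\mathbb Q}-(c+j)E|_E-\Xi_j,\qquad 0\le\Xi_j\le\Theta_E .$$
The pair $(E,\Theta_E-\Xi_j)$ is klt, and
$$G_j-(K_E+\Theta_E-\Xi_j)\sim_{\mathbb Q}-(K_E+\Theta_E)-(c+j)E|_E$$
is ample. By (R3), $H^i(E,\mathcal O_E(G_j))=0$ for $i>0$. By induction on $j$,
$$H^i\bigl(Y,\mathcal O_Y(D)/\mathcal O_Y(D-jE)\bigr)=0\qquad(i>0,\ j\ge0).$$

The divisor $E$ is $\mathbb Q$-Cartier with support $g^{-1}(s)$. So the filtrations $\mathcal O_Y(D-jE)$ and $\mathfrak m_s^j\mathcal O_Y(D)$ are cofinal. The theorem on formal functions gives $(R^ig_*\mathcal O_Y(D))_s=0$ for $i>0$. We shrink $S$ so that these sheaves vanish.

**Step 2. A splitting.**

Let $\mu\colon S'\to S$ be a log resolution that is an isomorphism away from $s$. Choose a log resolution $\tau\colon Y'\to Y$ of $(Y,E)$ admitting a morphism $\nu\colon Y'\to S'$ with $\mu\nu=g\tau$. Put
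$$D'=\lceil K_{Y'}-\tau^*K_Y+\tau^*D\rceil .$$
The divisor inside the round-up has integral coefficients along non-exceptional divisors. So (R4) gives $R^i\tau_*\mathcal O_{Y'}(D')=0$ for $i>0$.

Since $Y$ is klt, $D'\ge\lfloor\tau^*D\rfloor$. Also $\tau_*D'=D$. Hence $\tau_*\mathcal O_{Y'}(D')=\mathcal O_Y(D)$, and Step 1 gives
$$R(g\tau)_*\mathcal O_{Y'}(D')\cong\omega_S .$$

The pair $(Y,cE)$ is klt, because $(Y,E)$ is plt and $c<1$. Therefore
$$D'=\bigl\lceil K_{Y'}-\tau^*(K_Y+cE)+\nu^*\mu^*K_S\bigr\rceil\ \ge\ \lfloor\nu^*\mu^*K_S\rfloor\ \ge\ \nu^*\lfloor\mu^*K_S\rfloor .$$
We obtain natural maps
$$\omega_S\longrightarrow R\mu_*\mathcal O_{S'}(\lfloor\mu^*K_S\rfloor)\longrightarrow R(g\tau)_*\mathcal O_{Y'}(D')\cong\omega_S .$$
Their composite is the identity, as one checks on rational sections. So the first map is a split injection in the derived category.

**Step 3. Duality.**

The normal surface $S$ is Cohen–Macaulay, so $R\mathcal Hom(\omega_S,\omega_S)=\mathcal O_S$. Apply $R\mathcal Hom(-,\omega_S)$ to the split injection and use Grothendieck duality for $\mu$. In degree zero this gives a surjection
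$$\mu_*\mathcal O_{S'}\bigl(K_{S'}-\lfloor\mu^*K_S\rfloor\bigr)\longrightarrow\mathcal O_S .$$
It is the identity away from $s$, so it is the natural inclusion of subsheaves of $k(S)$. Surjectivity says that $1$ is a section of the sheaf on the left. This means
$$\lceil K_{S'}-\mu^*K_S\rceil\ge0 .$$
All discrepancies on the log resolution $S'$ are thus greater than $-1$, so $S$ is klt at $s$. ∎
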